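# Superconducting Correlations in the Repulsive Copper Oxide Chain at Low Doping

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ground state of the copper-oxide chain is determined in the limit of small hybridization and low doping below $n=1$, for negative charge-transfer energy $\Delta$ and any copper repulsion. The nearest-neighbour repulsion $V$ binds two doped electrons precisely when the oxygen repulsion $U_p$ lies below an explicit threshold $U_c(V)$. For $U_p=0$ and $V$ up to a fixed fraction of $|\Delta|$, we prove that the pair correlation function of the infinite chain converges to that of impenetrable bosons, which decays as $x^{-1/2}$. The exponent $K_\rho$ tends to 2, and flux is quantized in units of $hc/2e$. Luttinger liquid theory is not assumed. Near $U_c$, for all $V\le2|\Delta|$, the energy converges to that of the Gaudin–Yang gas, which fixes the end point of the contour $K_\rho=1$.

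---

Superconductivity from repulsion is hard to establish, because the attraction that binds pairs may also drive phase separation, and small clusters do not easily distinguish the two. The copper-oxide chain is the simplest setting in which to test the charge-transfer mechanism [2,3]. Vermeulen, Barford and Gagliano [1] diagonalized chains of up to 12 sites and found phase separation at large $V$. They inferred a neighbouring superconducting region from $K_\rho>1$ and from anomalous flux quantization, and related calculations reached similar conclusions [4]. Quantum Monte Carlo later found no such region near $n=1/2$, but found one, with signs of a spin gap, towards $n=1$ [5]. This evidence rests on finite sizes and on Luttinger liquid relations. Analytically, pairing at large $V$ was studied in [3,6], and Crépel and Fu [7] used an expansion in the hybridization to show how virtual charge transfer binds carriers in a doped insulator. In this letter we solve the many-body problem near $n=1$ in a controlled limit. We obtain the pair correlation function itself, with the thermodynamic limit taken first. To our knowledge no proof of superconducting correlations in this model has been published.

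We use the Hamiltonian of [1] on a ring of $L$ cells, with copper site $j$ between oxygen sites $j$ and $j+1$:

$$
H=\frac\Delta2\sum_j(n^p_j-n^d_j)+U_d\sum_j n^d_{j\uparrow}n^d_{j\downarrow}+U_p\sum_j n^p_{j\uparrow}n^p_{j\downarrow}+V\sum_j n^d_j(n^p_j+n^p_{j+1})-t\sum_{j\sigma}(d^\dagger_{j\sigma}P_{j\sigma}+h.c.).\tag{1}
$$

Here $d^\dagger$ and $p^\dagger$ create holes and $P_{j\sigma}=p_{j\sigma}+p_{j+1,\sigma}$. A flux $\phi$ is the phase acquired by one particle on going round the ring.

We take $\Delta<0$, $V>0$, $U_p\ge0$ and any $U_d\in[0,\infty]$. The value $\Delta=2t$ used in [1] is therefore not covered. At a density $n=1$ of holes per site, the holes fill the oxygen sites when $t=0$. We add $N$ electrons to this insulator, so the doping is $\delta=N/L=2(1-n)$. Put

$$
J=t^2/|\Delta|,\qquad \tau=t/|\Delta|,\qquad v=V/|\Delta|,\qquad u=U_p/J .
$$

Constants $c$ and $C$ may depend on $v$ and on a bound for $u$, but not on $\delta$, $\tau$, $L$ or $U_d$.

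The copper sites can be removed by completing a square. Let $\varepsilon_j=|\Delta|+V(n^p_j+n^p_{j+1})$ and $X_{j\sigma}=\varepsilon_j^{1/2}d_{j\sigma}-t\varepsilon_j^{-1/2}P_{j\sigma}$. Up to a constant,

$$
H=\sum X^\dagger_{j\sigma}X_{j\sigma}+U_d\sum n^d_{j\uparrow}n^d_{j\downarrow}+H_O,\qquad H_O=-t^2\sum P^\dagger_{j\sigma}\varepsilon_j^{-1}P_{j\sigma}+U_p\sum n^p_{j\uparrow}n^p_{j\downarrow}.\tag{2}
$$

Introduce oxygen electrons $c_{x\sigma}=(-1)^xp^\dagger_{x\sigma}$, with occupations $n_x$, total number $\hat N$ and pair operator $b_x=c_{x\downarrow}c_{x\uparrow}$. *Bond* $j$ consists of oxygen sites $j$ and $j+1$. It holds $\nu$ electrons, of which $\nu^-$ are in its odd orbital. Apart from terms linear in $L$ and $\hat N$, $H_O$ equals $J\mathcal H$, where $\mathcal H=\sum_jh_j$ and

$$
h_j=-2a_\nu(2-\nu^-)+4a_0+4(a_1-a_0)\nu+\frac u2(b_j^\dagger b_j+b^\dagger_{j+1}b_{j+1}),\qquad a_\nu=\frac1{1+(3-\nu)v}.\tag{3}
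$$

The first term is zero for $\nu=4$. For $\nu\le1$, $h_j=2a_1\nu^-$. For $\nu=2$, $h_j$ contains the constant $-W$, where

$$
W=4(a_2-2a_1+a_0)=8v^2a_0a_1a_2 .
$$

The attraction thus comes from the convexity of the charge-transfer denominator.

Let $\mathcal E$ be the ground state energy of (1) in units of $J$, with the linear terms at $\hat N=N$ subtracted. Let $\mathcal E_0$ be the ground state energy of $\mathcal H$ with $N$ electrons.

**Lemma 1.** *We have $|\mathcal E-\mathcal E_0|\le C\tau^2L$. In a ground state of (1), $\langle\mathcal H\rangle\le\mathcal E_0+C\tau^2L$ and $0\le\langle\hat N-N\rangle\le C\tau^2L$. The same holds at fixed $S^z$.*

*Proof.* Take a ground state of $\mathcal H$ with no copper holes. Apply the unitaries generated by $t\sum_\sigma(1-n^d_{j,-\sigma})d^\dagger_{j\sigma}\varepsilon_j^{-1}P_{j\sigma}-h.c.$, first for even and then for odd $j$. No copper site becomes doubly occupied. The first order terms cancel in each $X_{j\sigma}$, and have zero expectation in $H_O$. Hence $\mathcal E\le\mathcal E_0+C\tau^2L$.

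In a ground state of (1), equation (2) now gives $\sum\langle X^\dagger X\rangle\le CJL$. So the mean number of copper holes, $\langle\hat N-N\rangle$, is at most $C\tau^2L$, and the bound on $\langle\mathcal H\rangle$ follows. Removing an electron raises $\mathcal E_0$ by at most $C$, because $|\sum_x\langle c^\dagger_{x\sigma}[\mathcal H,c_{x\sigma}]\rangle|\le C\langle\hat N_\sigma\rangle$. This gives the lower bound on $\mathcal E$. ∎

---

We first locate the boundary for pairing. Consider the singlet

$$
|f\rangle=\sum_{xy}f(y-x)\,c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle,\qquad f(0)=\alpha,\quad f(r)=q^{|r|}\ \ (r\ne0),
$$

with $0<q<1$. Put $s=2a_2-W>0$. The equation $\mathcal H|f\rangle=-E_b|f\rangle$ at $|r|\ge2$, $|r|=1$ and $r=0$ reads

$$
E_b=2a_1\frac{(1-q)^2}q,\qquad 2a_2\alpha=sq+2a_1(1-q),\qquad \Big(s+\frac u2+\frac{E_b}2\Big)\alpha=2a_2q .\tag{4}
$$

Eliminating $\alpha$ gives $(s+u/2+E_b/2)\,(s+2a_1(1-q)/q)=4a_2^2$. The left side decreases with $q$, so there is a solution, necessarily unique, exactly when $(s+u/2)s<4a_2^2$. This condition is $U_p<U_c=Ju_c$, where

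$$
U_c=\frac{32\,t^2V^2\,(|\Delta|+4V)}{(|\Delta|+2V)(|\Delta|+3V)(\Delta^2+5|\Delta|V+2V^2)} .\tag{5}
$$

For $u\ge u_c$ nothing binds at any momentum, since $h_j\ge0$ for $\nu\le2$, as the next proof shows.

**Lemma 2.** *For $u=u_c$ and $0<v\le2$ we have $h_j\ge0$. Its null space is spanned by the empty bond, the even one-electron states, and the even singlet with $f(0)=\alpha_cf(1)$, where $\alpha_c=s/2a_2$.*

*Proof.* For $\nu=2$ the triplets have energy $s$ and the odd singlet has $s+u/2$. On the even singlets $h_j$ is the matrix with diagonal $(s+u/2,\,s)$ and off-diagonal $-2a_2$, which is singular at $u_c$. For $\nu=3$ the lowest eigenvalue is

$$
-2+12a_1-8a_0+\frac{u_c}2=2a_0a_1\,\frac{1+10v+29v^2+12v^3-12v^4}{1+5v+2v^2},
$$

which is positive because $v^2\le v+2$. For $\nu=4$ the energy is $16a_1-12a_0+u_c>0$. ∎

Some upper limit on $V$ is necessary. Put an up electron on every oxygen site, and a down electron in the even orbital of every second bond. The energy per cell is $-\frac54+12a_1-8a_0-\frac14a_2+\frac12u$, which is below $-0.07$ at $v=5$, $u=u_c$. A mixture of this state with the insulator then lies below any dilute liquid of weakly bound pairs. Two-body binding alone therefore does not imply superconductivity.

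---

We now turn to the liquid, and first recall the criteria for superconductivity. With a spin gap, Luttinger liquid theory predicts that pair and $2k_f$ charge correlations decay as $x^{-1/K_\rho}$ and $x^{-K_\rho}$ [8]. On a ring, [1] estimates $K_\rho$ from the Drude weight and the compressibility. In terms of total energies the estimate is

$$
K_\rho^2=\frac{2\pi^2\,[E(N,\phi)-E(N,0)]}{\phi^2\,[E(N+2,0)+E(N-2,0)-2E(N,0)]}.\tag{6}
$$

Our comparison system is the gas of impenetrable bosons at unit density, whose wavefunction is the modulus of the spinless Fermi sea [9]. Its connected density correlation is $-(\sin\pi X/\pi X)^2$. Its one-body density matrix is Lenard's function $\mathcal L(X)$, with $\mathcal L(X)\sim0.521\ldots|X|^{-1/2}$ at large $|X|$ [9,10].

Write $\rho=\delta/2$, $\bar f=f/\|f\|$ and $Z=\bar f(0)^2$.

**Theorem 1.** *There is an absolute constant $v_0>0$ such that the following holds for fixed $0<v\le v_0$ and $0\le u\le v^3$, with some $\lambda>0$.*

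*(a) Let $L\to\infty$ at fixed $\delta$, and let $\omega$ be any limit of translation-averaged ground states of (1). As $\delta\to0$ with $\tau^2/\delta^3\to0$,*

$$
\mathcal E/L=-E_b\rho+\tfrac13\pi^2\lambda\rho^3\,(1+o(1)),\tag{7}
$$

$$
\omega(b_0^\dagger b_x)=Z\rho\,[\mathcal L(\rho x)+o(1)],\tag{8}
$$

*the latter uniformly for bounded $\rho x$. The positions of the up electrons, multiplied by $\rho$, converge in law to those of the impenetrable bosons. The down electrons have the same limiting positions.*

*(b) Let $N=2M$ be fixed, and let $L\to\infty$ with $\tau^2L^3\to0$. Then*

$$
L^2(\mathcal E+ME_b)\to\lambda\big[\tfrac13\pi^2M(M^2-1)+4M\,{\rm dist}(\phi,\pi\mathbb Z)^2\big].\tag{9}
$$

The limiting state is thus homogeneous. Its pair correlations decay as $x^{-1/2}$, its charge correlations decay as $x^{-2}$, and it has no long-wavelength spin density. The energy (9) has period $\pi$, and (6) tends to $K_\rho=2$ for every $M$ and every $0<\phi<\pi/2$.

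The main difficulty is to exclude clusters of any size. For a purely on-site attraction, stability was recently proved by spin reflection positivity [11]. Equation (3) is not of that form, and we also need a lower bound that controls the state. We use a sum of squares of operators that are linear plus cubic in the fermions, a form also used by Hastings [12]. That dilute one-dimensional bosons become impenetrable is familiar, see for example [13].

*Proof. Step 1: the energy is a sum of squares.* In this step we consider finitely many electrons on the infinite chain, and the constants in $O(\cdot)$ are absolute. Put $\mathcal H'=\mathcal H+E_b\hat N/2$. Define one-body operators by their symbols,

$$
A=a_1(q+q^{-1}-2\cos k),\qquad \Lambda=a_1(q+q^{-1}+2+2v^2),\qquad S=1-2A/\Lambda .
$$

Then $A$ is the one-electron part of $\mathcal H'$, and $\max|S|<1$. The operator $(1+S)/(1-S)=\Lambda/A-1$ has kernel $C_0q^{|r|}-\mathbf 1_{r=0}$, where $C_0=\Lambda/[a_1(q^{-1}-q)]$. Define $\beta$ by $(1+\beta)\alpha=1-1/C_0$, so that this kernel equals $C_0(1+\beta\mathbf 1_{r=0})f(r)$.

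With $z=1-q$, expanding (4) gives, up to errors $O(v^4)$,

$$
z=\frac{W-u/4}{a_1},\qquad 1-\alpha=\frac W{2a_2}+8v^3,\qquad \frac1{C_0}=\frac z2 .
$$

Hence $z=8v^2+O(v^3)$ and $\beta=4v^3+u/8+O(v^4)$.

Let $\tilde c_{x\sigma}=c_{x\sigma}(1+\beta n_{x,-\sigma})$ and $\tilde c_\sigma(\eta)=\sum_x\eta(x)\tilde c_{x\sigma}$. These operators arise from the $c$'s by conjugation with $(1+\beta)^D$, where $D$ counts doubly occupied sites. They therefore anticommute. For real $\eta$ and $\beta'=2\beta+\beta^2$,

$$
\{\tilde c_\sigma(\eta),\tilde c_\sigma(\eta)^\dagger\}=\sum_y\eta(y)^2(1+\beta'n_{y,-\sigma}).\tag{10}
$$

Let $e_x$ be the unit vector at $x$. On bond $j$ take $g_1=e_j+e_{j+1}$, $g_2=ve_j$ and $g_3=ve_{j+1}$, so that $\sum_{j,i}|g_i\rangle\langle g_i|=(\Lambda-A)/a_1$. For $\mu=(m,i)$ with $m\ge0$, put

$$
\xi_{j\mu}=(1-S)S^mg_i,\qquad \eta_{j\mu}=(1+S)S^mg_i .
$$

A telescoping sum and two geometric series give

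$$
\begin{gathered}
\sum_\mu(\xi_{j\mu}\otimes\eta_{j\mu}+\eta_{j\mu}\otimes\xi_{j\mu})=2\sum_ig_i\otimes g_i,\qquad \sum_{j\mu}|\xi_{j\mu}\rangle\langle\xi_{j\mu}|=\frac A{a_1},\\
G\equiv\sum_\mu\|\eta_{j\mu}\|^2=\int\frac{dk}{2\pi}\frac{(\Lambda-A)^2}{a_1A}.
\end{gathered}\tag{11}
$$

Define $B_j=\sum_i\tilde c_\downarrow(g_i)\tilde c_\uparrow(g_i)$ and

$$
Q_{j\mu\uparrow}=\tilde c_\uparrow(\xi_{j\mu})-G^{-1}\tilde c_\downarrow(\eta_{j\mu})^\dagger B_j,\qquad Q_{j\mu\downarrow}=\tilde c_\downarrow(\xi_{j\mu})+G^{-1}\tilde c_\uparrow(\eta_{j\mu})^\dagger B_j .
$$

By the choice of $\beta$, $\tilde c_\uparrow(\xi_{j\mu})|f\rangle=C_0^{-1}c_\downarrow(\eta_{j\mu})^\dagger|0\rangle$ and $B_j|f\rangle=C_0^{-1}G|0\rangle$. So every $Q$ annihilates $|f\rangle$.

Now expand $\sum Q^\dagger Q$. By (11) the cross terms give $-4B_j^\dagger B_j/G$. The terms quadratic in $B_j$ are bounded using (10). The result is

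$$
a_1\sum Q^\dagger Q\le\sum_j\Big[\mathcal A_j-\frac{2a_1}GB_j^\dagger B_j\Big]+\frac{a_1\beta'}{G^2}\sum_jB_j^\dagger\hat w_jB_j,\tag{12}
$$

where $\hat w_j=\sum_{\mu,y}\eta_{j\mu}(y)^2n_y\le2G$ and

$$
\mathcal A_j=\sum_\sigma\Big[a_1(\tilde c_{j\sigma}-\tilde c_{j+1,\sigma})^\dagger(\tilde c_{j\sigma}-\tilde c_{j+1,\sigma})+\frac{E_b}4(\tilde c^\dagger_{j\sigma}\tilde c_{j\sigma}+\tilde c^\dagger_{j+1,\sigma}\tilde c_{j+1,\sigma})\Big].
$$

On states with at most two electrons, (12) is an equality and its last sum vanishes.

The remainder of $\mathcal H'$ on bond $j$ is

$$
R_j=h_j+\frac{E_b\nu}4-\mathcal A_j+\frac{2a_1}GB_j^\dagger B_j .
$$

It vanishes for $\nu\le1$. For $\nu\ge2$ it equals $2v(\nu-1)\nu^-+O(v^2)$, by (3) and $1/G=O(z)$. We also know that $\sum_jR_j|f\rangle=0$. In this sum the amplitude for one electron on each site of bond $j$ comes only from $R_j$, and that for double occupancy comes equally from two bonds. Hence $R_j|f\rangle=0$.

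For $\nu\ge2$ the operator $(\nu-1)\nu^-$ has a single zero eigenvalue, and the others are at least 1. Therefore

$$
R_j\ge(2v-O(v^2))\,\Pi_j,\tag{13}
$$

where $\Pi_j$ projects on the bond states with $\nu\ge2$ that are orthogonal to the two-electron bond part of $|f\rangle$. In particular $\nabla b_j=b_{j+1}-b_j$ satisfies $\nabla b_j^\dagger\nabla b_j\le2\Pi_j$.

It remains to absorb the last sum in (12). Let

$$
w(r)=\sum_\mu[\eta_{j\mu}(j+r)^2+\eta_{j-1,\mu}(j+r)^2],
$$

which is even and decays exponentially. By Parseval's identity, $\sum r^2w(r)$ is a sum of integrals of $|\partial_k\hat\eta|^2$. These are dominated by $i=1$ and $k\sim z$, where $\hat\eta\approx4S^m$, $1-S^2\approx k^2+z^2$ and $\partial_kS\approx-k$. Near $k=\pi$ a factor $(1+S)^3$ cancels the growth of $\sum m^2S^{2m}$. With relative errors $O(v)$,

$$
G=\frac8z,\qquad \sum_r(r^2+|r|)w(r)=64\int_{-\infty}^\infty\frac{dk}{2\pi}\frac{k^2}{(k^2+z^2)^3}=\frac4{z^3}.\tag{14}
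$$

Write $B_j=\kappa(b_j+b_{j+1})+B_j'$, with $\kappa=2+O(v^2)$ chosen so that $B_j'|f\rangle=0$. Then $B_j'^\dagger B_j'\le O(1)\Pi_j$, and

$$
B_j^\dagger\hat w_jB_j\le(8+O(v))\,(b_j^\dagger\hat w_jb_j+b_{j+1}^\dagger\hat w_jb_{j+1})+\frac2vB_j'^\dagger\hat w_jB_j' .
$$

The $B'$ term contributes at most $O(v^3)R_j$ to (12). The other terms sum to $(8+O(v))\sum_xb_x^\dagger\sum_yw(y-x)n_y\,b_x$.

To bound this sum, fix a configuration of the remaining electrons, and let $F(x)$ be its amplitude in $b_x\psi$. By the Pauli principle $F$ vanishes on occupied sites. Suppose the nearest occupied site to the left of $x$ is at distance $l$. Then

$$
\sum_{y<x}w(y-x)n_y\le2\sum_{r\ge l}w(r),\qquad |F(x)|^2\le l\sum_{j=x-l}^{x-1}|\nabla F(j)|^2 .
$$

Sum over $x$, and treat the electrons on the right in the same way. Each $|\nabla F(j)|^2$ receives a weight of at most $\sum_r(r^2+|r|)w(r)$. This weight decays exponentially with the distance from $j$ to the nearest remaining electron. By (14), the coefficient of $\nabla b_j^\dagger\nabla b_j$ in (12) is therefore at most

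$$
\frac{8\beta'}{G^2}\,\frac4{z^3}\,(1+O(v))=\frac{\beta'}{2z}(1+O(v))\le\frac{33}{64}\,v\,(1+O(v)).
$$

Comparing with (13), the last sum in (12) is at most $\sum_jr_j$, where $0\le r_j\le\frac23R_j$ if $v_0$ is small. Thus

$$
\mathcal H'\ge\sum_jY_j,\qquad Y_j=a_1\sum_{\mu\sigma}Q^\dagger_{j\mu\sigma}Q_{j\mu\sigma}+R_j-r_j\ \ge\ a_1\sum_{\mu\sigma}Q^\dagger_{j\mu\sigma}Q_{j\mu\sigma}+\tfrac13R_j .\tag{15}
$$

Each $Y_j$ is exponentially localized near $j$, and annihilates $|0\rangle$ and $|f\rangle$. On two-electron states $\sum Y_j=\mathcal H'$. By the localization, (15) also holds for energy densities in translation-invariant states. It holds on a ring with flux up to an error exponentially small in $L$.

*Step 2: trial states.* The two-electron singlet problem depends analytically on the total momentum $P$. At $P=0$ the eigenvalue $0$ of $\mathcal H'$ is simple and isolated. It continues to an eigenvalue $\lambda P^2+O(P^4)$, with an exponentially decaying eigenvector. Since $\mathcal H'\ge c\sum\nabla b^\dagger\nabla b$, we have $\lambda>0$.

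Measure lengths by $X=\rho x$. For a smooth $\zeta(X)$ of compact support, superposing these eigenvectors gives a state with

$$
|\zeta\rangle=\rho^{1/2}\sum_{xy}\zeta(\rho x)\bar f(y-x)c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle+O(\rho),\qquad \mathcal H'|\zeta\rangle=-\lambda\rho^2|\zeta''\rangle+O(\rho^4).
$$

Its tails away from the support of $\zeta$ are smaller than any power of $\rho$, and may be cut off.

A *test function* $\Xi$ is a finite sum of products $\zeta_1(X_1)\cdots\zeta_M(X_M)$ with disjoint, ordered supports. The pairs in the corresponding state $|\Xi\rangle$ do not interact, so its energy is $\lambda\rho^2\int|\nabla\Xi|^2+o(\rho^2)$. Test functions are dense in the $H^1$ functions that vanish on the boundary of $0<X_1<\dots<X_M<K$.

Fill the chain with boxes of $K/\rho$ sites, each holding $K$ pairs in an approximation to the free fermion ground state, and let $K\to\infty$. With Lemma 1 this proves the upper bound in (7), and

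$$
\omega(Y_j)\le\tfrac13\pi^2\lambda\rho^3(1+o(1)).\tag{16}
$$

*Step 3: the electrons are paired.* Write $\|O\|_\omega=\omega(O^\dagger O)^{1/2}$, and write $O\simeq O'$ if $\|O-O'\|_\omega\le C\delta^{3/2}$. By (15) and (16), $Q_{j\mu\sigma}$, $B_j'$ and $\nabla b_j$ are all $\simeq0$. Since $c_{y\sigma}b_y=0$,

$$
\|b_x-b_y\|_\omega+\|c_{y\sigma}b_x\|_\omega\le C|x-y|\,\delta^{3/2}.\tag{17}
$$

The second identity in (11) expresses $\tilde c_{x\uparrow}$ as a combination of the $\tilde c_\uparrow(\xi_{j\mu})$, with coefficients decaying exponentially in $m+|j-x|$. In this combination make three replacements in turn:

- $\tilde c_\uparrow(\xi)$ by $G^{-1}\tilde c_\downarrow(\eta)^\dagger B_j$;
- $B_j$ by $2\kappa b_x$;
- $\tilde c_\downarrow(\eta)^\dagger b_x$ by $c_\downarrow(\eta)^\dagger b_x$.

By (17) the total error is $\simeq0$. Also $\tilde c_{x\uparrow}=c_{x\uparrow}+\beta c^\dagger_{x\downarrow}b_x$. Each replacement is exact on $|f\rangle$, which identifies the result as

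$$
c_{x\uparrow}\simeq Z^{-1/2}\sum_y\bar f(y-x)\,c^\dagger_{y\downarrow}b_x .\tag{18}
$$

The same holds, with a minus sign, when the spins are exchanged. Taking norms and using (17) gives $\omega(b_x^\dagger b_x)=Z\rho(1+o(1))$.

Put $\ell=\ln^2\delta$. Apply one or two further annihilation operators to (18), anticommute them to the right, and use (17). For sites within $4\ell$ of one another this gives

$$
\|c_{y\downarrow}c_{x\uparrow}-Z^{-1/2}\bar f(y-x)b_x\|_\omega+\|c_{x\sigma}c_{x'\sigma'}c_{x''\sigma''}\|_\omega\le C\ell\,\delta^{3/2}.\tag{19}
$$

Equation (18) also shows that an electron at $x$ with no opposite spin within distance $\ell$ has probability at most $C\delta^3$.

Let $I$ be an interval of $K/\rho$ sites, with $K$ fixed. By these bounds, with probability tending to one, the electrons in $I$ form pairs $(x_i\!\uparrow,y_i\!\downarrow)$ with $|x_i-y_i|\le\ell$. These pairs lie more than $\ell$ from each other and from the ends of $I$. Represent $\omega$ by a vector $|\omega\rangle$, and define

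$$
\Psi_M(x_1,\dots,x_M)=Z^{-M/2}\langle0_I|b_{x_1}\cdots b_{x_M}|\omega\rangle,
$$

which takes values in the Hilbert space of everything outside $I$.

Use (19) to replace the factors $c_{y_i\downarrow}c_{x_i\uparrow}$ one at a time. The amplitude of a paired configuration becomes $\Psi_M(x_1,\dots,x_M)\prod_i\bar f(y_i-x_i)$. By Bessel's inequality in the other coordinates, the total squared error for fixed $M$ is $O(\ell^3\delta^2)$, which tends to zero.

*Step 4: the limiting state.* The function $\Psi_M$ vanishes when two arguments coincide, because $b_x^2=0$. Its squared gradient is at most $Z^{-M}\sum_{j\in I}\|\nabla b_j\|_\omega^2=O(\rho^2)$. After rescaling it is therefore bounded in $H^1$, and its density matrix converges in trace norm along a subsequence.

The probability of more than $n_0$ electrons in $I$ is $O(K/n_0)$, so no probability is lost at large $M$. A diagonal argument over $K$ gives a translation-invariant state $\Gamma$ of impenetrable bosons on the line. Restricting its wavefunctions to ordered arguments identifies it with a state of spinless fermions [9].

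We must also check that rare crowded intervals do not contribute to $\omega(b_x^\dagger b_y)$. Split $\sum_{x\in I}\omega(b_x^\dagger b_x\mathbf 1_{N_I>n_0})$ into two parts, where $N_I$ counts the electrons in $I$.

- Doubly occupied sites with another electron within $\epsilon/\rho$ contribute at most $C(\epsilon/\rho)^2\sum_j\|\nabla b_j\|^2_\omega\le CK\epsilon^2$, by the bound on $F$ in Step 1.
- At most $1+K/\epsilon$ other doubly occupied sites fit into $I$, and they contribute $O((1+K/\epsilon)K/n_0)$.

The sum therefore tends to zero as $n_0\to\infty$, uniformly in $\delta$. It follows that $\Gamma$ has unit density.

For $N_I\le n_0$, the operator $(\rho/Z)^{1/2}\sum_x\zeta(\rho x)b_x$ is uniformly bounded, and acts in the limit as the boson annihilation operator for $\zeta$. By Cauchy–Schwarz, the sum just estimated controls its action for $N_I>n_0$. Hence $\omega(b_0^\dagger b_x)/Z\rho$ converges weakly to the one-body density matrix of the bosons. By (17) it is equicontinuous in $\rho x$, so the convergence is locally uniform.

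*Step 5: the limit is the Fermi sea.* Let $\chi\ge0$ be smooth and supported inside $(0,K)$, and put $Y_\chi=\sum_j\chi(\rho j)Y_j\ge0$. Because $Y_j|f\rangle=0$, the vector $Y_j^{1/2}|\zeta\rangle$ is $\rho^{3/2}\zeta'(\rho j)$ times a translate of a fixed vector, up to $O(\rho^{5/2})$. The case of constant $\chi$ shows that this fixed vector has squared norm $\lambda$. Hence

$$
\langle\zeta_1|Y_\chi|\zeta_2\rangle=\lambda\rho^2\int\chi\,\overline{\zeta_1'}\,\zeta_2'+o(\rho^2),\qquad \|Y_\chi|\zeta\rangle\|=O(\rho^2).\tag{20}
$$

For the second bound, write $\chi(\rho j)=\chi(\rho x)+O(\rho|j-x|)$, with $x$ the position of the up electron, and use $\mathcal H'|\zeta\rangle=O(\rho^2)$. On a test state $Y_\chi$ acts on each pair separately, up to errors smaller than any power of $\rho$.

Purify the density matrices of Step 4 in one auxiliary space, so that the $\Psi_M$ converge in norm. Allow test functions with values in that space and with finitely many values of $M$. Positivity gives

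$$
\omega(Y_\chi)\ge2\,{\rm Re}\,\langle\Xi|Y_\chi|\omega\rangle-\langle\Xi|Y_\chi|\Xi\rangle .
$$

By (20) we may divide by $\rho^2$ and pass to the limit. We then let $\Xi$ approach the limiting $\Psi_M$. This is possible because $\Psi_M$ vanishes at coincident points, and a cut-off near the ends of $(0,K)$ costs nothing where $\chi=0$. The result is

$$
\lambda\sum_M\int\sum_i\chi(X_i)\,\|\partial_i\Psi_M\|^2\le\liminf\rho^{-3}\omega(Y_0)\int\chi .\tag{21}
$$

By (16), the fermion state $\Gamma$ has unit density and kinetic energy density at most $\pi^2/3$. Its momentum distribution lies between 0 and 1, so it must be the indicator of $[-\pi,\pi]$. A fermion state whose one-body density matrix is a projection is the corresponding Slater state. Thus every subsequential limit is the Fermi sea, which proves (8) and the statement about positions. Equation (21), with (15) and Lemma 1, gives the lower bound in (7).

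For part (b), let $I$ be the whole ring and take $\chi=1$. By Lemma 1 there are no copper holes, with probability tending to one. Steps 2 to 5 apply as before, with $\Psi_M$ acquiring a phase $2\phi$ round the ring. The limiting energy is $\lambda$ times that of $M$ impenetrable bosons with this twist. Filling the corresponding fermion levels gives (9). ∎

---

Finally, we consider the neighbourhood of the threshold (5), where $V$ may be as large as $2|\Delta|$. The limit here is the Gaudin–Yang gas [14] of spin-$\frac12$ fermions,

$$
H_\gamma=-\sum_i\partial_i^2+2\gamma\sum_{i<k}\delta_{\rm D}(X_i-X_k),
$$

where $\delta_{\rm D}$ is Dirac's function. Let $e(\gamma)$ be its ground state energy per length at unit density.

**Theorem 2.** *Fix $0<v\le2$ and a real $\gamma$. Put $u=u_c+2a_1\gamma\delta/\alpha_c^2$, and let $\delta\to0$ with $\tau^2/\delta^3\to0$.*

*(a) For fixed $N_\uparrow$, $N_\downarrow$ and $\phi$, and even $L$, the quantity $\mathcal E/a_1\delta^2$ tends to the lowest eigenvalue of $H_\gamma$ on a ring of length $N$ with the same spin numbers and flux.*

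*(b) If $L\to\infty$ first, then $\mathcal E/(a_1\delta^3L)\to e(\gamma)$.*

*Proof.* By Lemma 1 it suffices to treat $\mathcal H=\sum h_j^c+(u-u_c)\sum b_x^\dagger b_x$, where $h^c_j$ is taken at $u_c$. Now define $\tilde c$ with $1+\beta=1/\alpha_c$, and let

$$
\mathcal K_j=\sum_\sigma(\tilde c_{j\sigma}-\tilde c_{j+1,\sigma})^\dagger(\tilde c_{j\sigma}-\tilde c_{j+1,\sigma}).
$$

By Lemma 2, $h_j^c$ and $\mathcal K_j$ have the same null space, so $c\mathcal K_j\le h_j^c\le C\mathcal K_j$. They are related by $h_j^c=a_1\mathcal K_j$ for $\nu\le1$.

For fixed $N$, write the wavefunction as $\alpha_c^D\Psi$. Then $\sum h_j^c$ is comparable to the free kinetic energy of $\Psi$. It equals $a_1$ times that energy except where two electrons are within two sites of each other, a set of vanishing measure. The rescaled kinetic term is therefore lower semicontinuous under weak $H^1$ convergence, and it converges for smooth $\Psi$.

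The remaining term becomes a contact interaction of strength $(u-u_c)\alpha_c^2=2a_1\gamma\delta$. By compactness of the trace map, it is infinitesimally bounded by the kinetic energy and is continuous under weak $H^1$ convergence. This proves (a). The same argument applies to boxes with Dirichlet or Neumann ends.

For (b), use boxes of $K/\delta$ sites. Dirichlet boxes give an upper bound. Dropping the terms $h_j^c\ge0$ between boxes gives a lower bound by Neumann boxes, but we must control boxes containing many electrons.

Let $\mathcal K=\sum\mathcal K_j$ in one box, and let $T$ be the positive Neumann Laplacian there. For a fixed configuration of one spin, the other spin has one-body operator $mTm$, with a multiplier $m\ge1$. Its eigenvalues are at least those of $T$. So for $N'\ge2$ electrons, $\mathcal K\ge c\,\delta^2(N'-2)^3/K^2$.

Next put $A=T+k^2$ with $\delta\le k\le1$, and $\eta_s=e^{-sA}e_x$. The continuous version of (11) is

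$$
\tilde c_{x\downarrow}\tilde c_{x\uparrow}=\int_0^\infty\big[\tilde c_\downarrow(\eta_s)\tilde c_\uparrow(A\eta_s)+\tilde c_\downarrow(A\eta_s)\tilde c_\uparrow(\eta_s)\big]\,ds .
$$

We have $\|\tilde c(\eta_s)\|\le\|\eta_s\|/\alpha_c$ and $\int\|\eta_s\|^2ds\le C/k$. Cauchy–Schwarz and a sum over $x$ then give $\sum b_x^\dagger b_x\le C(\mathcal K/k+kN')$.

Choose $k$ to be a large multiple of $\delta$. The box energy is then at least $\delta^2[c(N'-2)^3/K^2-CN']$, where $C$ now also depends on $\gamma$. At any chemical potential of order $\delta^2$, only boundedly many values of $N'$ can be minimizing, and the fixed-$N$ convergence applies to each. Now let $K\to\infty$. We use the standard facts that the bulk energy of the continuum gas is convex in the density and independent of the boundary conditions. The two bounds then agree. ∎

The Bethe ansatz solution of the limiting gas [14,15] has a spin gap for $\gamma<0$. Its exponent is given by

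$$
K_\rho^{-2}=\frac2{\pi^2}\,(6e-4\gamma e'+\gamma^2e''),
$$

with $K_\rho=1-\gamma/\pi^2+O(\gamma^2)$ at small $\gamma$. It tends to 2 as $\gamma\to-\infty$ and to $\frac12$ as $\gamma\to+\infty$. In this limit the contour $K_\rho=1$ therefore ends at $U_p=U_c$, and the crossover around it depends only on

$$
\gamma=\frac{\alpha_c^2\,(U_p-U_c)}{4a_1J\,(1-n)} .
$$

The particle-hole symmetry noted in [1], $\Delta\to U_d-(\Delta+U_p)$, carries both theorems to densities just above $n=1$ when $\Delta>U_d-U_p$. There too $V$ promotes pairing, in contrast with what was found for $n>1$ at $\Delta=2t$.

In conclusion, we have proved that the repulsion $V$ alone produces dominant superconducting correlations in the infinite copper-oxide chain, for any $U_d$, in the limit of small hybridization and low doping. The pair correlation function is given by (8), $K_\rho$ tends to 2, the flux period is $hc/2e$, and the boundary for pairing is (5). The results are asymptotic. They require $t/|\Delta|\ll\delta^{3/2}$, and (8) describes any fixed number of pair spacings rather than $x\to\infty$ at fixed doping. We have not computed $v_0$ or located the phase separation boundary. A proof at the parameters $\Delta=2t$, $U_d=9t$ of [1] remains open.
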